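\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\title{Hilton-Milner results in affine spaces for all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

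\begin{abstract}
We determine the second largest maximal sets of $k$-flats in $\AG(n,q)$ that pairwise meet in at least a $t$-flat, for all $n$, $k$, $t$ and $q$. For $t\geq1$, D'haeseleer did this when $q\geq 4$ and $n>2k+t+2$, or $q=3$ and $n>2k+t+3$. We show that her two examples remain optimal for every $q$ and every $n\geq 2k+1$, and that this range is best possible. For $n\leq 2k$, a different example takes over. It lies in a flat of dimension $\min\{n,2k-t\}$, and all but one of its elements pass through a fixed point.
\end{abstract}

\section{Introduction}

\emph{This article completes the affine part of D'haeseleer's paper \cite{Dh}, and we first say which ideas come from elsewhere. Examples \ref{exC} and \ref{exD} are taken from \cite{Dh}. Replacing flats by their directions is a device already used in \cite{GLW}. Lemma \ref{disjoint} uses the method of fragments and atoms of Mader and Watkins \cite{Mader,Watkins}, which Wang and Zhang \cite{WZ} applied to cross-intersecting families. The operation in Lemma \ref{shift} is the dual of the shift of Li, Lv and Wen \cite{LLW}. For $t\geq 1$, our proofs rely on the recent theorem of Liu, Lv, Wang and Wen \cite{LLWW} quoted below.}
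\medskip

Erd\H{o}s, Ko and Rado \cite{EKR} found the largest families of pairwise intersecting $k$-subsets of a finite set, and Hilton and Milner \cite{HM} found the largest ones without a common element. Both questions have been studied extensively in finite geometries.

Throughout, $V$ is a vector space over $\mathbb{F}_q$, of dimension $n$ unless stated otherwise. A \emph{$k$-subspace} is a linear subspace of vector dimension $k$. A \emph{$k$-flat} of $\AG(n,q)$ is a coset $F$ of a $k$-subspace $F'$, the \emph{direction} of $F$. A set of subspaces is \emph{$t$-intersecting} if any two of them share a $t$-subspace. A set of flats is \emph{$t$-intersecting} if any two of them share a $t$-flat, and for $t=0$ we call it \emph{intersecting}. A \emph{$t$-pencil} consists of all $k$-flats through a $t$-flat. We always write $d=k-t$.

\begin{definition}
The number of $a$-subspaces of an $N$-dimensional space is the Gaussian coefficient
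\[\qbin{N}{a}=\prod_{i=0}^{a-1}\frac{q^{N-i}-1}{q^{a-i}-1}.\]
We abbreviate $\qbin{N}{1}$ to $[N]$.
\end{definition}

We use the following standard facts without comment. We have $\qbin{N-1}{a-1}=\frac{[a]}{[N]}\qbin Na$ and $\qbin{N-1}{a}=\frac{[N-a]}{[N]}\qbin Na$, and $[a]/[b]<q^{a-b}$ for $a<b$. Exactly $q^{ab}\qbin{N-b}{a}$ of the $a$-subspaces meet a given $b$-subspace trivially.

The largest $t$-intersecting sets of $k$-subspaces are known from the work of Hsieh, Frankl and Wilson, and Tanaka \cite{Hsieh,FW,Tanaka}. The Hilton-Milner problem for subspaces was studied by Blokhuis \emph{et al.} \cite{Betal} for $t=1$, and by Cao, Lv, Wang and Zhou \cite{CLWZ} and D'haeseleer \cite{Dh} for general $t$. After several further improvements, listed in \cite{LLWW}, it is now solved for $n\geq 2k+1$. For subspaces $T\subset W$ of dimensions $t$ and $k+1$, and a $(t+2)$-subspace $Z$, consider the following $t$-intersecting sets of $k$-subspaces:
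\begin{align*}
\cF_1(T,W)&=\{U : T\subseteq U,\ \dim(U\cap W)\geq t+1\}\cup\{U: U\subseteq W\},\\
\cF_2(Z)&=\{U: \dim (U\cap Z)\geq t+1\}.
\end{align*}
Neither has a common $t$-subspace. Their sizes are
\begin{align*}
f_1(n,k,t)&=\qbin{n-t}{d}-q^{d(d+1)}\qbin{n-k-1}{d}+q^{d+1}[t],\\
f_2(n,k,t)&=[t+2]\left(\qbin{n-t-1}{d-1}-\qbin{n-t-2}{d-2}\right)+\qbin{n-t-2}{d-2},
\end{align*}
and we put $f=\max\{f_1,f_2\}$.

\begin{theorem}[{\cite[Theorem 1.2]{LLWW}}]\label{vector}
Let $t\geq1$, $k\geq t+2$ and $n\geq 2k+1$. The largest $t$-intersecting sets of $k$-subspaces of $V$ without a common $t$-subspace have size $f(n,k,t)$. For $k\geq 2t+2$, they are the sets $\cF_1(T,W)$. For $k\leq 2t+1$, they are the sets $\cF_2(Z)$ and, if $(k,t)=(3,1)$, also the sets $\cF_1(T,W)$.
\end{theorem}

Less is known in $\AG(n,q)$. For $n\geq 2k+1$, the largest $t$-intersecting sets are the $t$-pencils \cite{GuoXu,Dh}. Guo \cite{Guo} found the second largest maximal sets for $t=0$ and $n\geq 2k+1$. Gong, Lv and Wang \cite{GLW} did so for $t=1$ and $n\geq 2k+4$, with $(n,q)\neq(2k+4,2)$. For general $t$, the best result that we know of is the following.

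\begin{theorem}[\cite{Dh}]\label{old}
Let $t\geq 1$ and $k\geq t+2$. Suppose that $q\geq4$ and $n>2k+t+2$, or that $q=3$ and $n>2k+t+3$. Then a maximal $t$-intersecting set of $k$-flats in $\AG(n,q)$, other than a $t$-pencil, has at most $f(n,k,t)$ elements. Only Examples \ref{exC} and \ref{exD} can attain this bound.
\end{theorem}

We remove all conditions on $n$ and $q$. For $1\leq k\leq m-2$, put
\[h(m,k)=1+\sum_{j\geq1}q^{j^2}\qbin{k}{j}\qbin{m-k-1}{j-1}.\]

\begin{theorem}\label{main}
Let $q$ be any prime power, $t\geq0$, $k\geq t+2$ and $n\geq k+2$. Let $\cS$ be a $t$-intersecting set of $k$-flats in $\AG(n,q)$.
\begin{itemize}
\item[(i)] Suppose that $t=0$ or $n\leq 2k$. Put $m=n$ if $t=0$, and $m=\min\{n,2k-t\}$ otherwise. The largest $t$-intersecting sets are those of Example \ref{exA} and, if $n=2k$, also the $t$-pencils. If $\cS$ is contained in none of them, then
\[|\cS|\leq h(m,k),\]
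with equality if and only if $\cS$ is Example \ref{exB}.
\item[(ii)] Suppose that $t\geq1$ and $n\geq 2k+1$. If $\cS$ is not contained in a $t$-pencil, then
\[|\cS|\leq f(n,k,t).\]
Equality holds if and only if $\cS$ is Example \ref{exC} with $k\geq 2t+2$ or $(k,t)=(3,1)$, or $\cS$ is Example \ref{exD} with $k\leq 2t+1$.
\end{itemize}
\end{theorem}

The cases $k=t+1$ and $n=k+1$ are elementary, and are treated at the start of Section \ref{classification}. The case $t=0$, $n\geq 2k+1$ is Guo's theorem, which our induction covers along the way. Most of the work goes into the range $n\leq 2k$, where we know of no earlier result. This includes $n=2k$, for which the corresponding problem for subspaces is listed as open in \cite{IK}. We do not solve that problem: the weaker bound of Lemma \ref{middle} turns out to be enough for flats.

Section \ref{examples} describes the examples. Section \ref{classification} proves Theorem \ref{main}, in the form of Theorems \ref{zero}, \ref{large} and \ref{small}. The numerical estimates are collected in the appendix.

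\section{Four examples in $\AG(n,q)$}\label{examples}

If two flats meet, then the direction of their intersection is the intersection of their directions. Hence, a set $\cS$ of $k$-flats is $t$-intersecting if and only if it is intersecting and $\cS'=\{F':F\in\cS\}$ is $t$-intersecting.

\begin{lemma}\label{directions}
Let $\cS$ be an intersecting set of $k$-flats.
\begin{enumerate}
\item We have $|\cS'|=|\cS|$.
\item If all elements of $\cS'$ lie in a subspace $W$, then all elements of $\cS$ lie in one coset of $W$.
\item If all elements of $\cS'$ contain a $j$-subspace $T$, then the image of $\cS$ in $V/T$ is an intersecting set of $|\cS|$ flats of dimension $k-j$. It has a common point if and only if the elements of $\cS$ share a coset of $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two items hold because distinct cosets of a subspace are disjoint. The third holds because every element of $\cS$ is a union of cosets of $T$.
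\end{proof}

In the first two examples, $Y$ is an $m$-flat, with $1\leq k\leq m-2$, and $P$ is a point of $Y$. For $Y=\AG(n,q)$, the second one is the example in \cite{Guo}.

\begin{example}\label{exA}
Take all $\qbin mk$ $k$-flats of $Y$ through $P$.
\end{example}

\begin{example}\label{exB}
Take a $k$-flat $\pi$ of $Y$ with $P\notin\pi$, together with all $k$-flats of $Y$ through $P$ that meet $\pi$.
\end{example}

\begin{lemma}\label{sizeB}
Examples \ref{exA} and \ref{exB} are $t$-intersecting if $t=0$ or $m\leq 2k-t$. Example \ref{exB} has no common point and has $h(m,k)$ elements. Moreover,
\begin{equation}\label{hbounds}
\left(1-q^{m-2k-1}\right)\qbin mk<h(m,k)<\qbin mk,
\end{equation}
and $h(k+d,d)<h(k+d,k)$ for $2\leq d<k$.
\end{lemma}
\begin{proof}
Both sets are intersecting, and two $k$-flats of $Y$ that meet do so in dimension at least $2k-m$. From now on, let $Y=V$, $P=0$ and $\pi=v+\pi'$. Any two distinct points $x,y\in\pi$ are linearly independent, so some $k$-subspace contains $y$ but not $x$. Hence, Example \ref{exB} has no common point.

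A $k$-subspace $U$ meets $\pi$ if and only if its image in $V/\pi'$ contains the image of $v$. If the image of $U$ has dimension $j$, then there are $\qbin{m-k-1}{j-1}$ choices for this image, $\qbin kj$ choices for $U\cap\pi'$, and then $q^{j^2}$ choices for $U$. This gives the size.

There are $q^{m-k-1}$ linear forms $\xi$ with $\xi(v)=1$ that vanish on $\pi'$, and $U$ misses $\pi$ if and only if it lies in the kernel of one of them. Each kernel contains $\qbin{m-1}{k}$ $k$-subspaces, and $3\leq\qbin{m-1}{k}<q^{-k}\qbin mk$. This proves \eqref{hbounds}. Finally, comparing terms shows that $[k]\,(h(k+d,d)-1)=[d]\,(h(k+d,k)-1)$.
\end{proof}

In the next two examples, $t\geq1$, $k\geq t+2$ and $n\geq k+2$.

\begin{example}\label{exC}
Let $\delta$ be a $t$-flat in a $(k+1)$-flat $\Sigma$. Take all $k$-flats through $\delta$ that meet $\Sigma$ in at least a $(t+1)$-flat. For every $k$-subspace $U$ of $\Sigma'$ with $\delta'\nsubseteq U$, add one $k$-flat of $\Sigma$ with direction $U$.
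\end{example}

\begin{example}\label{exD}
In a $(t+2)$-flat $\Gamma$, choose one $(t+1)$-flat from every parallel class. Take all $k$-flats that contain a chosen flat.
\end{example}

\begin{lemma}\label{sizeCD}
Examples \ref{exC} and \ref{exD} are $t$-intersecting, are not contained in a $t$-pencil, and have sizes $f_1(n,k,t)$ and $f_2(n,k,t)$ respectively.
\end{lemma}
\begin{proof}
Two non-parallel hyperplanes of $\Sigma$, or of $\Gamma$, meet. A hyperplane of $\Sigma$ whose direction does not contain $\delta'$ meets $\delta$. So both sets are intersecting. Their sets of directions are $\cF_1(\delta',\Sigma')$ and $\cF_2(\Gamma')$, and the lemma follows.
\end{proof}

\section{Classification results}\label{classification}

We first dispose of the elementary cases. If $k=t+1$, then the projective closures of the elements of a $t$-intersecting set share a $(k-1)$-space or lie in a $(k+1)$-space \cite[Section 9.3]{BCN}. Inside a $(k+1)$-flat, and for any $t<k$, a set of $k$-flats is $t$-intersecting precisely when no two of them are parallel. Hence, if $k=t+1$ or $n=k+1$, every maximal set is a $t$-pencil, or consists of one $k$-flat from each of the $[k+1]$ parallel classes of a $(k+1)$-flat; see also \cite[Section 4]{Dh}.

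\subsection{Classification result for $t=0$}

An averaging argument will show that a large intersecting set is met by a single line. Such sets correspond to mutually disjoint sets of flats in another affine space, which we study first.

\begin{lemma}\label{disjoint}
Let $1\leq a\leq N-2$, and let $D$ be the number of $a$-flats of $\AG(N,q)$ that are disjoint from a given $a$-flat. Then $D\geq3$. Let $\cA$ and $\cB$ be non-empty sets of $a$-flats such that no element of $\cA$ meets an element of $\cB$. Then $|\cA|+|\cB|\leq 1+D$, and equality implies that $|\cA|=1$ or $|\cB|=1$.
\end{lemma}
\begin{proof}
A point $x$ outside an $a$-flat $\Phi$ lies in a hyperplane that misses $\Phi$. Since $\qbin{N-1}{a}\geq3$, it follows that
\begin{equation}\label{three}
\text{at least three $a$-flats through $x$ miss $\Phi$.}
\end{equation}
In particular, $D\geq3$.

For a set $\cA$ of $a$-flats, let $\cA^*$ be the set of $a$-flats that miss all elements of $\cA$, and put $w(\cA)=|\cA|+|\cA^*|$. Call $\cA$ \emph{admissible} if $\cA$ and $\cA^*$ are non-empty, and \emph{optimal} if it maximises $w$ among the admissible sets. We always have $\cA\subseteq\cA^{**}$. So if $\cA$ is optimal, then $\cA^*$ is optimal and $\cA^{**}=\cA$. It suffices to prove that every optimal set has $|\cA|=1$ or $|\cA^*|=1$.

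Suppose not, and choose an optimal set with $|\cA|,|\cA^*|\geq2$ for which $|\cA|$ is minimal. Then $|\cA|\leq|\cA^*|$. Let $X$ be the union of the elements of $\cA$. Since $\cA=\cA^{**}$, every $a$-flat contained in $X$ belongs to $\cA$.

\emph{Step 1: an affine bijection $g$ that stabilises two elements of $\cA$ stabilises $X$.} Put $\cC=g(\cA)$. Then $|\cA\cap\cC|\geq2$ and
\[(\cA\cap\cC)^*\supseteq\cA^*\cup\cC^*,\qquad (\cA\cup\cC)^*=\cA^*\cap\cC^*.\]
So $\cA\cap\cC$ is admissible. If $\cA^*\cap\cC^*$ were empty, then $w(\cA\cap\cC)>2|\cA^*|\geq w(\cA)$, which is impossible. Hence, $\cA\cup\cC$ is admissible too. As $w(\cA\cap\cC)+w(\cA\cup\cC)\geq w(\cA)+w(\cC)$, the set $\cA\cap\cC$ is optimal. By minimality, $\cC=\cA$.

\emph{Step 2: the flat $S$ spanned by any two distinct elements $\Phi_1,\Phi_2\in\cA$ contains $X$.} The pointwise stabiliser of $S$ is transitive on the points outside $S$. So if $X\nsubseteq S$, then $X$ contains all these points, by Step 1, and all elements of $\cA^*$ lie in $S$. A translation by a vector outside $S'$ then maps $\cA^*\cup\{\Phi_1\}$ into $\cA$. This contradicts $|\cA|\leq|\cA^*|$.

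\emph{Step 3: comparison with a single flat.} For $\Phi\in\cA$, let $c(\Phi)$ be the number of $a$-flats that miss $\Phi$ and meet $X$. Since $w(\{\Phi\})=1+|\cA^*|+c(\Phi)$, we have
\begin{equation}\label{cbound}
c(\Phi)\leq|\cA|-1.
\end{equation}
Applying \eqref{three} to a point $x\in X\setminus\Phi$, we find that $|\cA|\geq4$. If the elements of $\cA$ were pairwise disjoint, then at most one flat through $x$ would belong to $\cA$, and so $c(\Phi)\geq(|\cA|-1)+2$. Hence, two distinct elements $\Phi_1,\Phi_2\in\cA$ meet, say in the origin. Let $S=\Phi_1+\Phi_2$.

The vectors of $S\setminus(\Phi_1\cup\Phi_2)$ are the sums $x_1+x_2$ with $x_i\in\Phi_i\setminus(\Phi_1\cap\Phi_2)$. The linear bijections stabilising $\Phi_1$ and $\Phi_2$ are transitive on them. By Steps 1 and 2, only two cases remain.
\begin{itemize}
\item Suppose that $X=\Phi_1\cup\Phi_2$. A third element $\Phi\in\cA$ is the union of its proper subflats $\Phi\cap\Phi_1$ and $\Phi\cap\Phi_2$. So $q=2$, and these subflats are disjoint hyperplanes of $\Phi$. Their common direction lies in $\Phi_1\cap\Phi_2$, which therefore has dimension $a-1$. Counting points gives $\Phi=X\setminus(\Phi_1\cap\Phi_2)$. Hence, $|\cA|\leq3$, a contradiction.
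\item Suppose that $X=S$. Then $\cA$ consists of all $a$-flats of $S$. Step 2 gives $\dim S=a+1$, and so $|\cA|=q[a+1]$. Let $\Phi\neq\Phi_1$ be a translate of $\Phi_1$ in $S$. There are $[N-a]-1\geq q$ flats $R\neq S$ of dimension $a+1$ through $\Phi$, and they all miss $\Phi_1$. Each $R$ contains $q^2[a]$ $a$-flats that are not parallel to $\Phi$. These meet $\Phi$, and span $R$ together with $\Phi$. Hence, $c(\Phi_1)\geq q^3[a]>q[a+1]$, contradicting \eqref{cbound}.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{line}
Let $2\leq k\leq n-2$, and let $\cS$ be an intersecting set of $k$-flats in $\AG(n,q)$ without a common point. If some line $L$ meets all elements of $\cS$, then $|\cS|\leq h(n,k)$, and equality implies that $\cS$ is Example \ref{exB} with $m=n$.
\end{lemma}
\begin{proof}
We may assume that $L=\langle e\rangle$. At most $\qbin{n-1}{k-1}$ elements of $\cS$ contain $L$. Every other element can be written uniquely as $ce+U$, with $c\in\mathbb{F}_q$ and $U$ a $k$-subspace not containing $e$. The linear forms $\xi$ with $\xi(e)=1$ form an affine space $\Omega$ of dimension $N=n-1$. The map
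\[U\mapsto\Phi(U)=\{\xi\in\Omega:\xi|_U=0\}\]
is a bijection from the $k$-subspaces not containing $e$ to the flats of $\Omega$ of dimension $a=n-k-1$. Note that $1\leq a\leq N-2$. For $c_1\neq c_2$, we have
\[(c_1e+U_1)\cap(c_2e+U_2)\neq\emptyset\iff e\in U_1+U_2\iff\Phi(U_1)\cap\Phi(U_2)=\emptyset.\]
Applied to Example \ref{exB} with $P=0$ and $e\in\pi$, this shows that $h(n,k)=\qbin{n-1}{k-1}+1+D$.

Put $\cA_c=\{\Phi(U): ce+U\in\cS,\ e\notin U\}$. Flats from different classes $\cA_c$ are disjoint. At least two classes are non-empty, as $\cS$ has no common point. Lemma \ref{disjoint} gives $\sum_c|\cA_c|\leq1+D$, which is the required bound.

Suppose that equality holds. However we split the non-empty classes into two groups, one group contains a single flat. If there were at least three non-empty classes, we could split them into three groups. Each of these would contain a single flat, which contradicts $D\geq3$. So there are two non-empty classes, and one of them has size one. Hence, all elements of $\cS$ except one pass through the same point of $L$. Thus $\cS$ is contained in Example \ref{exB}, and is equal to it.
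\end{proof}

\begin{lemma}\label{compare}
Let $2\leq k\leq n-2$. In an $(n-1)$-dimensional vector space $H$, let $s$ be the number of $(k-1)$-subspaces that meet a given $k$-flat $\pi$ with $0\notin\pi$. Then
\[h(n-1,k-1)\leq s<\frac{[k]}{[n]}\,h(n,k).\]
\end{lemma}
\begin{proof}
Take a $(k-1)$-flat $\rho\subset\pi$ and a point $x\in\pi\setminus\rho$. Exactly $h(n-1,k-1)-1$ of the $(k-1)$-subspaces of $H$ meet $\rho$. The subspace $\langle x\rangle+\rho'$ misses $\rho$, so any of its $(k-1)$-subspaces through $x$ meets $\pi$ but not $\rho$. This proves the first inequality.

Now regard $H$ as a hyperplane of $V$. Choose a $k$-subspace $U$ of $V$ uniformly at random, and then a $(k-1)$-subspace $W$ of $U\cap H$ uniformly at random. By symmetry, $W$ is uniformly distributed over the $(k-1)$-subspaces of $H$. If $W$ meets $\pi$, then so does $U$. Hence, $s/\qbin{n-1}{k-1}\leq(h(n,k)-1)/\qbin nk$, which gives the second inequality.
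\end{proof}

\begin{theorem}\label{zero}
Let $1\leq k\leq n-2$, and let $\cS$ be an intersecting set of $k$-flats in $\AG(n,q)$ without a common point. Then $|\cS|\leq h(n,k)$. For $k\geq2$, equality holds if and only if $\cS$ is Example \ref{exB} with $m=n$.
\end{theorem}
\begin{proof}
We use induction on $k$. Lines that pairwise meet and are not concurrent lie in a plane. So for $k=1$ we have $|\cS|\leq q+1=h(n,1)$.

Let $k\geq2$, suppose that $|\cS|\geq h(n,k)$, and let $s$ be as in Lemma \ref{compare}. Every direction contains $[k]$ of the $[n]$ one-dimensional subspaces. Hence, there is a $1$-subspace $E$ such that $\cS_E=\{F\in\cS:E\subseteq F'\}$ satisfies
\[|\cS_E|\geq\frac{[k]}{[n]}\,h(n,k)>s\geq h(n-1,k-1).\]
By the induction hypothesis in $V/E$, the elements of $\cS_E$ share a line $L$ with direction $E$. After a translation, $L=E$.

Suppose that some $G\in\cS$ misses $L$. Then $G\notin\cS_E$, so the image of $G$ in $V/E$ is a $k$-flat that does not contain $0$. The images of the elements of $\cS_E$ are more than $s$ subspaces of dimension $k-1$, and they all meet this flat. This contradicts the definition of $s$. So $L$ meets all elements of $\cS$, and Lemmas \ref{line} and \ref{sizeB} finish the proof.
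\end{proof}

Since $h(n,k)<\qbin nk$, this proves Theorem \ref{main} for $t=0$.

\subsection{Classification result for $t\geq1$ and $n\geq 2k+1$}

\begin{theorem}\label{large}
Let $t\geq1$, $k\geq t+2$ and $n\geq2k+1$. A $t$-intersecting set $\cS$ of $k$-flats in $\AG(n,q)$ that is not contained in a $t$-pencil has at most $f(n,k,t)$ elements. Equality holds precisely in the cases listed in Theorem \ref{main}(ii).
\end{theorem}
\begin{proof}
Suppose first that the elements of $\cS'$ share a $t$-subspace $T$. By Lemma \ref{directions} and Theorem \ref{zero}, applied in $V/T$, we have $|\cS|\leq h(n-t,d)$. Consider Example \ref{exB} for $d$-flats in $V/T$, with $P=0$. All its directions meet the $(d+1)$-subspace spanned by $\pi$ non-trivially. Hence,
\[|\cS|\leq h(n-t,d)\leq\qbin{n-t}{d}-q^{d(d+1)}\qbin{n-k-1}{d}<f_1(n,k,t).\]
Otherwise, Theorem \ref{vector} gives $|\cS|=|\cS'|\leq f(n,k,t)$, and it determines $\cS'$ in the case of equality. In view of Lemma \ref{sizeCD}, it remains to recover $\cS$ from $\cS'$.

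Call a $(t+1)$-subspace $C$ \emph{full} if all $k$-subspaces through $C$ belong to $\cS'$. For such a $C$, Theorem \ref{zero} and \eqref{hbounds}, applied in $V/C$, give a coset $\sigma_C$ of $C$ with the following property: the elements of $\cS$ whose direction contains $C$ are exactly the $k$-flats through $\sigma_C$. Any two flats $\sigma_C$ meet. Indeed, otherwise they would lie in distinct parallel hyperplanes, each of which would contain an element of $\cS$.
\begin{itemize}
\item Let $\cS'=\cF_2(Z)$. All $(t+1)$-subspaces $C$ of $Z$ are full. By Lemma \ref{directions}, the corresponding flats $\sigma_C$ lie in one coset $\Gamma$ of $Z$. Every element of $\cS$ contains one of them, so $\cS$ is Example \ref{exD}.
\item Let $\cS'=\cF_1(T,W)$. All $(t+1)$-subspaces $C$ with $T\subset C\subset W$ are full. In $V/T$, the corresponding flats $\sigma_C$ become $[d+1]>q+1$ lines that pairwise meet, and these lines must be concurrent. So these flats share a coset $\delta$ of $T$. Put $\Sigma=\delta+W$. The elements of $\cS$ whose direction contains $T$ are the $k$-flats through $\delta$ that meet $\Sigma$ in at least a $(t+1)$-flat. The elements whose direction lies in $W$ lie in one coset of $W$. This coset is $\Sigma$, as some of them contain $\delta$. Hence, $\cS$ is Example \ref{exC}.\qedhere
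\end{itemize}
\end{proof}

\subsection{Classification result for $t\geq1$ and $n\leq 2k$}

We need a stability result for subspaces. Up to and including Lemma \ref{middle}, we suppose that $\dim V=2k$, $t\geq1$ and $d\geq2$, and all hyperplanes are linear. A \emph{star} consists of all $k$-subspaces through a $t$-subspace. A \emph{dual star} consists of all $k$-subspaces of a $(k+d)$-subspace. Both have size
\[M=\qbin{k+d}{d}.\]
Taking annihilators preserves the property of being $t$-intersecting, and interchanges stars and dual stars. We call a $t$-intersecting set of $k$-subspaces \emph{non-canonical} if it lies in no star and in no dual star.

Let $\eta(N,a,b)$ be the proportion of the $a$-subspaces of an $N$-dimensional space that meet a given $b$-subspace non-trivially, and put $\eta_0=\eta(k+d,d,d+1)$. By Lemma \ref{eta}, we have $\eta_0<0.712$, and $\eta_0<0.423<\frac{7}{16}$ if $t\geq2$.

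\begin{lemma}\label{parts}
Let $\cD$ be non-canonical and let $H$ be a hyperplane of $V$.
\begin{enumerate}
\item A star or a dual star contains at most $\eta_0M$ elements of $\cD$.
\item If $t\geq2$, then at most $\frac{7}{16}M$ elements of $\cD$ lie in $H$.
\item Suppose that $\dim(F\cap G\cap H)\geq t$ for all $F,G\in\cD$. Then the elements of $\cD$ not contained in $H$ lie in a star, or there are at most $\frac{7}{16}M$ of them.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item By duality, it suffices to consider the star of a $t$-subspace $T$. Take $G\in\cD$ with $\dim(G\cap T)=t-j$, $j\geq1$. In $V/T$, the image of $G$ has dimension $d+j$. The image of an element of $\cD$ through $T$ is a $d$-subspace meeting it in dimension at least $j$. So all these $d$-subspaces meet a fixed $(d+1)$-subspace of the image of $G$ non-trivially.
\item If these elements lie in a dual star, use the first item. Otherwise, their annihilators in the dual space of $H$ form a $(t-1)$-intersecting set of $(k-1)$-subspaces without a common $(t-1)$-subspace. By Theorem \ref{vector} and Lemma \ref{seven}, there are at most $f(2k-1,k-1,t-1)\leq\frac{7}{16}M$ of them.
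\item These elements meet $H$ in a $t$-intersecting set $\cG$ of $(k-1)$-subspaces, and each element of $\cG$ arises at most $q^k$ times. Suppose that $\cG$ has no common $t$-subspace. If $d\geq3$, then Theorem \ref{vector} and Lemma \ref{seven} give $|\cG|\leq\frac{7}{16}\qbin{k+d-1}{d-1}<\frac{7}{16}q^{-k}M$. If $d=2$, then the elements of $\cG$ lie in a $k$-subspace \cite[Section 9.3]{BCN}, and so
\[\frac{q^k|\cG|}{M}\leq\frac{q^k[k][2]}{[k+2][k+1]}<\frac{q+1}{q^2+q+1}\leq\frac37<\frac7{16}.\qedhere\]
\end{enumerate}
\end{proof}

\begin{lemma}\label{shift}
For every non-canonical set, there is a non-canonical set $\cD$ of the same size with one of the following properties.
\begin{itemize}
\item[(a)] There is a $(t+1)$-subspace $Z$ with $\dim(F\cap Z)\geq t$ for all $F\in\cD$.
\item[(b)] There is a hyperplane $H$ such that the elements of $\cD$ not contained in $H$ lie in a dual star.
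\item[(c)] There is a hyperplane $H$ with $\dim(F\cap G\cap H)\geq t$ for all $F,G\in\cD$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix a hyperplane $H$. Among the non-canonical sets of the given size, choose $\cD$ with as many elements in $H$ as possible. Suppose that (b) and (c) fail. Then there are $F,G\in\cD$ with $\dim(F\cap G\cap H)<t$. Thus $\dim(F\cap G)=t$, and $W=F+G$ has dimension $k+d$. As (b) fails, some $K\in\cD$ lies neither in $H$ nor in $W$. A vector space is not the union of two proper subspaces, so we can choose $e\in K\setminus(H\cup W)$.

Every $k$-subspace not containing $e$ can be written uniquely as $(X,\xi)=\{x+\xi(x)e:x\in X\}$, where $X$ is a $k$-subspace of $H$ and $\xi$ is a linear form on $X$. For every $X$ that occurs in $\cD$ in this way, choose $\xi_X$ with $(X,\xi_X)\in\cD$, taking $\xi_X=0$ if possible. Define $\tilde\cD$ by replacing every $(X,\xi)\in\cD$ with $(X,\xi-\xi_X)$, and keeping the elements through $e$. Then $|\tilde\cD|=|\cD|$, and for each element $A$, the space $A+\langle e\rangle$ is unchanged.

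We check that $\tilde\cD$ is $t$-intersecting. If $e\in A$, then $\dim((X,\xi)\cap A)=\dim(X\cap A)$ does not depend on $\xi$. Next, $(X_1,\xi_1)\cap(X_2,\xi_2)$ is isomorphic to the kernel of $\xi_1-\xi_2$ on $X_1\cap X_2$. If $\dim(X_1\cap X_2)>t$, this kernel has dimension at least $t$ for any two forms. If $\dim(X_1\cap X_2)=t$ and both subspaces belong to $\cD$, then $\xi_1=\xi_2$ and $\xi_{X_1}=\xi_{X_2}$ on $X_1\cap X_2$. So the new forms agree there as well.

The set $\tilde\cD$ contains all elements of $\cD$ in $H$, and it also contains $X_0=(F+\langle e\rangle)\cap H$. Since $e\notin W$, we have $X_0\cap G=F\cap G\cap H$, and so $X_0\notin\cD$. By the choice of $\cD$, the set $\tilde\cD$ lies in a star or a dual star.

A subspace containing all elements of $\tilde\cD$ contains $K$, hence $e$, and hence all elements of $\cD$. So $\tilde\cD$ does not lie in a dual star, and its elements share a $t$-subspace $T\subseteq X_0\subseteq H$. Now $Z=T+\langle e\rangle$ is contained in $A+\langle e\rangle$ for every $A\in\cD$, which gives (a).
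\end{proof}

We also use two known eigenvalue bounds. The \emph{density} of a set of $a$-subspaces of an $N$-dimensional space is its size divided by $\qbin Na$.

\begin{lemma}\label{mixing}
In an $N$-dimensional space, consider a set of $b$-subspaces of density $x$ and a set of $d$-subspaces of density $y$. Suppose that every element of the first set meets every element of the second non-trivially.
\begin{enumerate}
\item If $b=d$ and $N\geq2d$, then $xy\leq([d]/[N])^2$.
\item If $b=d+1$ and $N=2d+1$, then $xy\leq q^{-2d-1}(1-x)(1-y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first item is the cross-intersection theorem of \cite{Tokushige,ST}. For the second, join a $(d+1)$-subspace to a $d$-subspace when they are complementary. This regular bipartite graph has eigenvalues $\pm q^{d(d+1)-j(2d+2-j)/2}$, $0\leq j\leq d$ \cite[Proposition 1.2]{GIM}. The ratio $\lambda$ of the second largest eigenvalue to the largest satisfies $\lambda^2=q^{-2d-1}$. There is no edge between our two sets, so the expander mixing lemma \cite[Theorem 5.1]{Haemers} gives $xy\leq\lambda^2(1-x)(1-y)$.
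\end{proof}

\begin{lemma}\label{middle}
A non-canonical set has fewer than $h(k+d,k)$ elements.
\end{lemma}
\begin{proof}
Suppose that $\cD$ is non-canonical and $|\cD|\geq h(k+d,k)$. By \eqref{hbounds}, $|\cD|>(1-q^{-t-1})M$. We may assume that $\cD$ has one of the properties in Lemma \ref{shift}.

\emph{The case $t\geq2$.} Here $|\cD|>\frac78M$. If (b) or (c) holds, then Lemma \ref{parts} shows that at most $\frac7{16}M$ elements lie in $H$, and at most $\frac7{16}M$ do not. So (a) holds.

Put $N=\dim V/Z=2d+t-1$ and $p=[t+1]$. For each of the $p$ subspaces $T\subset Z$ of dimension $t$, let $\cG_T$ be the set of images in $V/Z$ of the elements $F\in\cD$ with $F\cap Z=T$. These images are $d$-subspaces, and each element of $\cG_T$ comes from at most $q^d$ such $F$. If $F$ and $G$ meet $Z$ in different $t$-subspaces, then $Z\subseteq F+G$ and $\dim((F+G)/Z)\leq2d-1$. So their images meet non-trivially. At least two sets $\cG_T$ are non-empty, as $\cD$ does not lie in a star.

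Let $g_1\geq\dots\geq g_p$ be the densities of the sets $\cG_T$, and put $\varepsilon=[d]/[N]$. Then $g_1\leq\eta(N,d,d)<\frac12$ by Lemma \ref{eta}, and $g_1g_2\leq\varepsilon^2$ by Lemma \ref{mixing}. Since $d\geq2$ and $k\geq4$,
\[p\varepsilon<[d]q^{2-2d}=\sum_{j=d-1}^{2d-2}q^{-j}\leq\frac34\qquad\text{and}\qquad\varepsilon<q^{1-k}\leq\frac18.\]
If $g_1\leq\varepsilon$, then $\sum g_i\leq p\varepsilon$. Otherwise, by convexity on $[\varepsilon,\frac12]$,
\[\sum g_i\leq g_1+\frac{(p-1)\varepsilon^2}{g_1}\leq\max\left\{p\varepsilon,\ \tfrac12+2p\varepsilon^2\right\}.\]
In both cases, $\sum g_i\leq\frac34$. Adding the elements through $Z$, we reach the contradiction
\[|\cD|\leq\qbin{N}{d-1}+\frac34q^d\qbin Nd<\left(q^{-k}+\frac34\right)M<\frac78M.\]

\emph{The case $t=1$.} Here $k=d+1$ and $|\cD|>\frac34M$, and a dual star consists of the $k$-subspaces of a hyperplane. If (a) holds, we add all $k$-subspaces through $Z$ to $\cD$, which keeps it non-canonical. Let $xM$ be the largest number of elements of $\cD$ in a star or a dual star. By Lemma \ref{parts}, $x\leq\eta_0$. We claim that
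\begin{equation}\label{psi}
\frac{|\cD|}{M}\leq\psi(x),\qquad\text{where}\quad\psi(x)=x+\frac{q^{d+1}(1-x)}{q^{2d+1}x+1-x}.
\end{equation}
To prove this we may assume, by duality, that exactly $xM$ elements lie in some hyperplane. The other elements meet this hyperplane in a set of $d$-subspaces, of density $y$ say, so there are at most $q^{d+1}yM$ of them. Lemma \ref{mixing} gives $y\leq(1-x)/(q^{2d+1}x+1-x)$, which proves \eqref{psi}.

If (a) holds, then $\cD$ is covered by $q+1$ stars. If (b) holds, it is covered by two dual stars. If (c) holds, then by Lemma \ref{parts} it is covered by a star and a dual star, or all but at most $\frac7{16}M$ of its elements lie in a dual star. In every case, $x\geq\frac{3}{4(q+1)}$. For $(q,d)\neq(2,2)$, Lemma \ref{psibound} now gives $\psi(x)<\frac34$, a contradiction.

For $(q,d)=(2,2)$, we have $M=155$ and $|\cD|\geq h(5,3)=127$. In case (a), the $15$ elements through $Z$ lie in all three stars. Hence,
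\[155x\geq\min\left\{15+\tfrac{112}{3},\ \tfrac{127}{2},\ 127-\tfrac{7}{16}\cdot155\right\}>52.\]
Lemma \ref{psibound} gives $|\cD|<127$, again a contradiction.
\end{proof}

\begin{theorem}\label{small}
Let $t\geq1$, $k\geq t+2$, $k+2\leq n\leq2k$ and $m=\min\{n,2k-t\}$. Let $\cS$ be a $t$-intersecting set of $k$-flats in $\AG(n,q)$ with $|\cS|\geq h(m,k)$. Then $\cS$ is contained in Example \ref{exA}, or $\cS$ is Example \ref{exB}, or $n=2k$ and $\cS$ is contained in a $t$-pencil.
\end{theorem}
\begin{proof}
If the elements of $\cS$ lie in an $m$-flat $Y$, then the result follows from Theorem \ref{zero}, applied in $Y$. Suppose that they do not. Then $m=k+d$, and by Lemma \ref{directions}, the elements of $\cS'$ span a space of dimension greater than $k+d$. Embed $V$ in a space of dimension $2k$. By Lemma \ref{middle}, the elements of $\cS'$ share a $t$-subspace $T$.

If $n<2k$, then $|\cS|\leq\qbin{k+d-1}{d}<q^{-d}\qbin mk$, which contradicts \eqref{hbounds}. So $n=2k$. The image of $\cS$ in $V/T$ is an intersecting set of $d$-flats in $\AG(k+d,q)$. By Lemma \ref{sizeB}, it has more than $h(k+d,d)$ elements, so it has a common point, by Theorem \ref{zero}. Hence, $\cS$ is contained in a $t$-pencil.
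\end{proof}

Example \ref{exA} has $\qbin mk>h(m,k)$ elements, and so does a $t$-pencil when $n=2k$. Example \ref{exB} has no common point, so it is contained in neither. This completes the proof of Theorem \ref{main}.

\begin{remark}
The sets attaining the bounds in Theorem \ref{main} are maximal, since adding a flat would violate the bound. The condition $n\geq2k+1$ in part (ii) cannot be weakened. Indeed, for $2k-t<n\leq2k$, Examples \ref{exC} and \ref{exD} span $\AG(n,q)$ and lie in no $t$-pencil. By Theorem \ref{small}, they are strictly smaller than Example \ref{exB}.
\end{remark}

\appendix
\section{Appendix}

\begin{lemma}\label{eta}
We have $\eta(N,a,b)<0.712$ if $N\geq a+b$, and $\eta(N,a,b)<0.423$ if $N\geq a+b+1$.
\end{lemma}
\begin{proof}
Counting ordered bases gives
\[1-\eta(N,a,b)=\prod_{i=0}^{a-1}\frac{q^N-q^{b+i}}{q^N-q^i}\geq\prod_{j>N-a-b}(1-2^{-j}).\]
The lemma follows, as $\prod_{j\geq1}(1-2^{-j})=0.2887\ldots$ and $\prod_{j\geq2}(1-2^{-j})=0.5775\ldots$
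\end{proof}

\begin{lemma}\label{seven}
For $t\geq1$ and $k\geq t+2$, we have $f(2k+1,k,t)\leq\frac7{16}\qbin{2k+1-t}{k-t}$.
\end{lemma}
\begin{proof}
Put $N=2k+1-t=2d+t+1$. Since $f_2\leq[t+2]\qbin{N-1}{d-1}$, we have
\[f_2\Big/\qbin Nd\leq\frac{[t+2][d]}{[N]}<[d]q^{1-2d}=\sum_{j=d}^{2d-1}q^{-j}\leq\frac38.\]
By Theorem \ref{vector}, we only have to consider $f_1$ when $k\geq2t+2$, so that $d\geq3$ and $k\geq4$. As $q^{d+1}[t]<q^{k+1}$ and $\qbin Nd\geq q^{d(k+1)}$, Lemma \ref{eta} gives
\[f_1\Big/\qbin Nd<\eta(N,d,d+1)+q^{-2(k+1)}<0.423+2^{-10}<\frac7{16}.\qedhere\]
\end{proof}

\begin{lemma}\label{psibound}
Let $d\geq2$ and $\eta_0=\eta(2d+1,d,d+1)$, and let $\psi$ be as in \eqref{psi}.
\begin{enumerate}
\item If $(q,d)\neq(2,2)$ and $\frac3{4(q+1)}\leq x\leq\eta_0$, then $\psi(x)<\frac34$.
\item If $(q,d)=(2,2)$ and $\frac{52}{155}\leq x\leq\eta_0$, then $\psi(x)<\frac{127}{155}$.
\end{enumerate}
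\end{lemma}
\begin{proof}
Note that $\eta_0=1-q^{d(d+1)}/\qbin{2d+1}{d}$.
\begin{enumerate}
\item We have $\psi(x)\leq\varphi(x)=x+\frac{1-x}{q^dx}$. As $\varphi$ is convex, it suffices to bound it at the ends of an interval containing $x$. At the left end,
\[\varphi\left(\frac3{4(q+1)}\right)=\frac3{4(q+1)}+\frac{4q+1}{3q^d}.\]
This is at most $\frac58$ for $q=2$, $d\geq3$, and at most $\frac3{16}+\frac{13}{27}<\frac34$ for $q\geq3$. If $q^d\geq16$, then $\eta_0<0.712$ and $\varphi(0.712)<0.738$. In the remaining cases $(q,d)=(2,3)$ and $(3,2)$, the value of $\eta_0$ is $1-\frac{4096}{11811}$ and $1-\frac{729}{1210}$ respectively. Both are less than $\frac23$, and $\varphi(\frac23)\leq\frac23+\frac1{16}<\frac34$.
\item Here $\eta_0=\frac{91}{155}$. With $u=155x$, we have $155\psi(x)=u+\frac{40(155-u)}{u+5}$. This convex function is less than $125$ at $u=52$, and less than $118$ at $u=91$.\qedhere
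\end{enumerate}
\end{proof}

\end{document}
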